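# Spline quantile regression is local: optimal uniform rates for every smoothness, and bounds for data-dependent knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weighted oracle inequality for the ordinary spline quantile estimator in a varying-coefficient model. It holds simultaneously for all knot systems whose cells have volume at least $C\log n/n$. It gives minimax pointwise, $L_q$ and uniform rates for every Hölder smoothness $r>0$. For $K$ quasi-uniform cells, it replaces the best known growth condition, $K^2/n\to0$ up to logarithms, by $K\log n/n\to0$, which is necessary. We also obtain a Bahadur representation in this full range, and give conditions under which a single fit estimates coefficients of different smoothness at their individual minimax rates.

## 1. Previous results and what is new

Suppose the conditional $\tau$-quantile of $Y$ given $(T,X)\in[0,1]^d\times\mathbb R^p$ is $X^\top\beta_\tau(T)$. Kim [12] estimated $\beta_\tau$ by minimizing the check loss over splines. Her main theorem gives the optimal empirical $L_2$ rate for the coefficients and their derivatives. It assumes $d=1$, a common smoothness $r>1/2$, i.i.d. errors, and nonrandom quasi-uniform knots.

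Local and uniform results are known for the case $X\equiv1$. Portnoy [15] studied local asymptotics of quantile splines. Belloni, Chernozhukov, Chetverikov and Fernández-Val [1] obtained the optimal uniform rate under restrictions on the number $K$ of basis functions.

The best result I know is due to Cattaneo, Feng and Shigida [4]. They obtain optimal uniform rates and Bahadur representations on quasi-uniform partitions. Up to logarithms, they need $K/n\to0$ when the fit decouples across cells, but **$K^2/n\to0$ for connected bases such as splines**. At the optimal $K$ this means $r>d/2$, the same threshold as Kim's. Cattaneo, Crump, Farrell and Feng [3] allow random partitions that are quasi-uniform and conditionally independent of the responses.

Optimal uniform rates are also known for other estimators, including local polynomial quantile regression [10] and least squares splines [5, 11, 14].

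For Kim's estimator, with no modification, we prove the following.

1. **Arbitrary knots (Theorem 1).** A local oracle inequality holds for knots that may be highly nonuniform, differ between coefficients, and depend on the responses.
2. **No smoothness threshold (Theorem 2).** The optimal rates hold for all $r>0$ and all $d$, uniformly in $\tau$. The sharp condition for uniform consistency is $K\log n/n\to0$.
3. **Linearization (Theorem 3).** A Bahadur representation of the kind obtained in [4] holds throughout this range.
4. **Different smoothness (Theorem 4).** Under further conditions, one fit gives each coefficient its own minimax uniform rate. Related results for means use two-step local polynomials [9] or penalized least squares in $L_2$ [18].

Items 1–3 are new even for $X\equiv1$. Unlike [4], we treat only the check loss and tensor-product splines, and we do not construct confidence bands.

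The proof tests the optimality condition against a weighted copy of the estimation error. This device comes from the analysis of linear finite element projections and band matrices [6, 7, 8]. We show that it works for the check loss without any preliminary consistency, provided the error is measured by a Huber-type function. Such functions were used for global quantile risk bounds in [13].

## 2. Results

### Assumptions and notation

Let $(T_i,X_i,Y_i)$, $1\le i\le n$, be i.i.d., with $n\ge2$. Let $F(\cdot\mid t,x)$ be the conditional distribution function of $Y$. For $\tau$ in a set $\mathcal T\subset(0,1)$, put
$$G_\tau(y\mid t,x)=F(x^\top\beta_\tau(t)+y\mid t,x)-\tau,\qquad \phi(y)=\frac{y^2}{1+|y|}.$$
Throughout we assume the following, for some $c_0\ge1$.

**(A1)** $T$ has a density $f_T$ with $c_0^{-1}\le f_T\le c_0$. Also $|X|\le c_0$ and $E[XX^\top\mid T]\succeq c_0^{-1}\mathrm{Id}$.

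**(A2)** $F(\cdot\mid t,x)$ is continuous, and $c_0^{-1}\phi(y)\le yG_\tau(y\mid t,x)\le c_0\phi(y)$ for all $y,t,x$ and $\tau\in\mathcal T$.

Condition (A2) holds if the conditional density is bounded above and away from zero on a neighbourhood of fixed size around the quantile. It allows heteroscedasticity and requires no moments. Kim's Conditions 2–4 imply (A1) and (A2).

Constants $c,C$ depend only on $c_0,d,p$, the spline degree $m\ge0$, and any smoothness indices in the statement. Unlabelled integrals are Lebesgue integrals over $[0,1]^d$. We write $|I|$ for volume and $\|g\|_I=\sup_I|g|$.

A *grid* $\Delta$ is a product of $d$ finite partitions of $[0,1]$ into intervals. Let $S(\Delta)$ be the tensor-product splines of degree $m$ with simple interior knots on this grid. Its B-splines $B_k$ are nonnegative and sum to one. Each $B_k$ is supported on a box $\Omega_k$ that is a union of cells, at most $m+1$ in each direction. Each cell lies in at most $(m+1)^d$ of these boxes.

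A *knot system* is a list of grids $\Delta_1,\dots,\Delta_p$. We write $\Delta$ for their common refinement and $\mathbf S=S(\Delta_1)\times\dots\times S(\Delta_p)$. The estimator is any
$$\hat\beta_\tau\in\operatorname*{argmin}_{b\in\mathbf S}\sum_{i=1}^n\rho_\tau\big(Y_i-X_i^\top b(T_i)\big),\qquad \rho_\tau(y)=y(\tau-1\{y<0\}).$$
Minimizers exist because the objective is polyhedral and bounded below.

A measurable weight $w>0$ is *$a$-slow* for a grid if $w(t)\le\exp(a)\,w(t')$ whenever $t,t'$ lie in a common $\Omega_k$. For cells $I,J$ of one grid, $\operatorname{dist}(I,J)$ is the $\ell_\infty$ distance between their integer indices.

### The local oracle inequality

**Theorem 1.** There are constants $\alpha\in(0,1]$, $C_*\ge1$, $C$, and events $\mathcal E_n$ of probability at least $1-n^{-2}$, with the following property. Call a knot system *admissible* if $|I|\ge C_*\log n/n$ for every $I\in\Delta$. On $\mathcal E_n$,
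$$\int w\,\phi(|\hat\beta_\tau-s|)\le C\int w\,\phi(|\beta_\tau-s|)+C\,\frac{\log n}{n}\sum_{I\in\Delta}\frac1{|I|}\int_Iw. \tag{1}$$
This holds simultaneously for all admissible systems, all $\tau\in\mathcal T$, all minimizers, all $s\in\mathbf S$, and all $w$ that are $\alpha$-slow for each $\Delta_j$ with $s_j\ne\hat\beta_{\tau j}$.

In particular, if all the grids equal $\Delta$ and $\kappa=\exp(-\alpha/(m+1))$, then for every cell $I$,
$$\phi(\|\hat\beta_\tau-s\|_I)\le\frac C{|I|}\Big\{\frac{\log n}{n}+\sum_{J\in\Delta}\kappa^{\operatorname{dist}(I,J)}\int_J\phi(|\beta_\tau-s|)\Big\}. \tag{2}$$

No smoothness is assumed here. By (2), the stochastic error on a cell depends only on that cell's volume, and approximation errors elsewhere are damped geometrically.

Because the bound is simultaneous, it covers any data-driven admissible knots. For $d=1$ this includes selecting each coefficient's knots from up to $cn/\log n$ equispaced candidates. The bound is in terms of the selected knots; it does not assert that a particular selection rule is optimal.

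### Rates

A grid is *quasi-uniform of mesh* $h\le1$ if all cell sides lie in $[h/c_0,h]$. It then has $K\asymp h^{-d}$ cells, and it is admissible if $K\log n/n\le c$.

Let $\mathcal H^r$ consist of the functions whose partial derivatives of order $\ell=\lceil r\rceil-1$ are Hölder with exponent $r-\ell$ and constant $c_0$. Derivatives of splines are taken cell by cell.

**Theorem 2.** Let all coefficients use one nonrandom quasi-uniform grid. In (a) and (b), suppose it is admissible and that all $\beta_{\tau j}\in\mathcal H^r$, where $0<r\le m+1$. For a multi-index with $|\nu|<r$, put
$$M_\nu(t)=\sup|\partial^\nu(\hat\beta_\tau-\beta_\tau)(t)|,$$
where the supremum is over $\tau\in\mathcal T$ and all minimizers.

**(a)** On $\mathcal E_n$,
$$\|M_\nu\|_\infty\le Ch^{-|\nu|}\big(h^r+\sqrt{K\log n/n}\big).$$
For $K\asymp(n/\log n)^{d/(2r+d)}$ this is $O\big((\log n/n)^{(r-|\nu|)/(2r+d)}\big)$.

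**(b)** For every cell $I$ and $2\le q<\infty$,
$$\big(E[1_{\mathcal E_n}\|M_\nu\|_I^q]\big)^{1/q}\le C_qh^{-|\nu|}\big(h^r+\sqrt{K/n}\big).$$
For $K\asymp n^{d/(2r+d)}$, each of $M_\nu(t)$, $\|M_\nu\|_{L_q}$ and $(n^{-1}\sum_iM_\nu(T_i)^q)^{1/q}$ is $O_P(n^{-(r-|\nu|)/(2r+d)})$.

**(c)** Let $\tau=1/2$, and let $Y$ be standard normal and independent of $(T,X)$, so that $\beta_\tau=0$. For every $K\ge16$, with probability at least $1/2$ some minimizer satisfies $\|\hat\beta_\tau\|_\infty\ge c\sqrt{K\log K/n}$.

The rates in (a) and (b) are the minimax rates of Stone [17]. Kim's theorem is the empirical-norm statement in (b) with $d=1$, $q=2$, $r>1/2$ and a single $\tau$.

The conditions $K\log K/n\to0$ and $K\log n/n\to0$ are equivalent. So, when $K\to\infty$, all minimizers are uniformly consistent throughout the model **if and only if** $K\log n/n\to0$.

### Linearization and individual rates

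The last two theorems use one more assumption.

**(A3)** There is $f_\tau(t,x)$ with $|G_\tau(y\mid t,x)-f_\tau(t,x)y|\le c_0y^2$ for all $y,t,x,\tau$.

By (A2), $c_0^{-1}\le f_\tau\le c_0$. Define
$$W_\tau(t)=f_T(t)\,E[f_\tau(T,X)XX^\top\mid T=t],\qquad \langle v,u\rangle_\tau=\int v^\top W_\tau u,$$
$$Z_\tau(v)=\frac1n\sum_{i=1}^nX_i^\top v(T_i)\big(\tau-1\{Y_i\le X_i^\top\beta_\tau(T_i)\}\big).$$
The eigenvalues of $W_\tau$ lie in $[c,C]$. Let $\Pi_\tau$ be the $\langle\cdot,\cdot\rangle_\tau$-orthogonal projection onto $\mathbf S$. Define $\xi_\tau\in\mathbf S$ by $\langle v,\xi_\tau\rangle_\tau=Z_\tau(v)$ for all $v\in\mathbf S$.

**Theorem 3.** Assume (A3) and the setting of Theorem 2(a). Put $\epsilon=\sqrt{K\log n/n}$ and $\delta=\epsilon+h^r$. On $\mathcal E_n$, for all $\tau\in\mathcal T$ and all minimizers,
$$\|\hat\beta_\tau-\Pi_\tau\beta_\tau-\xi_\tau\|_\infty\le C(\epsilon\sqrt\delta+\delta^2),\qquad \|\Pi_\tau\beta_\tau-\beta_\tau\|_\infty\le Ch^r.$$
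If $h^r=O(\epsilon)$, the remainder is $O((K\log n/n)^{3/4})$. If $K\log^3n/n\to0$ and $h^r=o(\sqrt{K/n})$, then for fixed $\tau,j,t$,
$$\frac{\hat\beta_{\tau j}(t)-\beta_{\tau j}(t)}{\sqrt{\operatorname{Var}\xi_{\tau j}(t)}}\ \Rightarrow\ N(0,1).$$

**Theorem 4.** Fix $\tau$. Assume (A3), and that $W_\tau$ is $c_0$-Lipschitz. Let $\beta_{\tau j}\in\mathcal H^{r_j}$, labelled so that $m+1\ge r_1\ge\dots\ge r_p>0$. Let $\Delta_j$ be the uniform grid whose side $h_j$ is the largest power of $1/2$ not exceeding $(\log n/n)^{1/(2r_j+d)}$. Put $\delta_j=(\log n/n)^{r_j/(2r_j+d)}$.

For large $n$, with probability at least $1-2n^{-2}$, every minimizer satisfies
$$\|\hat\beta_{\tau j}-\beta_{\tau j}\|_\infty\le C\big(\delta_j+\delta_p^{3/2}+\max_lh_l\delta_l\big),\qquad j=1,\dots,p. \tag{3}$$
If $d\le2$ and $r_p\ge d$, the right side is at most $C\delta_j$.

In the latter case, each coefficient is estimated at the rate that would be minimax if all the others were known.

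## 3. Tools

### The function $\phi$

The function $\phi$ is even, convex, and increasing on $[0,\infty)$. It satisfies $\phi(\lambda y)\le\lambda^2\phi(y)$ for $\lambda\ge1$. Hence $\phi(y+y')\le2\phi(y)+2\phi(y')$.

For $0<a\le1$, $b\ge0$ and $0\le\eta\le a$,
$$b\,|G_\tau(y\mid t,x)|\le c_0\{a\phi(y)+a^{-1}\phi(b)\}, \tag{4}$$
$$\eta b\le2a\phi(b)+\eta^2/a. \tag{5}$$

To prove (4), use $|G_\tau|\le c_0|y|/(1+|y|)$. If $b\le a|y|$, the first term suffices. Otherwise $|y|/(1+|y|)\le a^{-1}b/(1+b)$, and the second term suffices.

To prove (5) for $b\ge1$, use $b\le2\phi(b)$. For $b<1$, use $\eta b\le ab^2+\eta^2/a$ and $b^2\le2\phi(b)$.

### Splines

Let $\mathcal P$ be the $\mathbb R^p$-valued polynomials of degree at most $m$ in each variable, and let $N=\dim\mathcal P$. Equivalence of norms, rescaling and Jensen's inequality give, for every box $I$ and $Q\in\mathcal P$,
$$|I|\,\|Q\|_I\le C\int_I|Q|,\qquad |I|\,\phi(\|Q\|_I)\le C\int_I\phi(|Q|). \tag{6}$$
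On a cell of a quasi-uniform grid, we also have the inverse inequality $\|\partial^\nu Q\|_I\le Ch^{-|\nu|}\|Q\|_I$.

We use de Boor's stability theorem [16, Theorem 4.41], in tensor-product form. For **every** grid there are linear functionals $\theta_k$ with $\theta_k(B_l)=1\{k=l\}$ and
$$|\theta_k(g)|\le\frac{C}{|\Omega_k|}\int_{\Omega_k}|g|, \tag{7}$$
where $C$ depends only on $m,d$.

On a quasi-uniform grid, if $g\in\mathcal H^r$ and $r\le m+1$, then $s=\sum_k\theta_k(g)B_k$ satisfies
$$\|\partial^\nu(s-g)\|_\infty\le Ch^{r-|\nu|},\qquad|\nu|<r. \tag{8}$$
Indeed, the map $g\mapsto s$ reproduces polynomials of degree at most $m$. On each cell, subtract the Taylor polynomial of $g$ of degree $\lceil r\rceil-1$, then apply (7) and the inverse inequality.

The next lemma says that a spline times a slow weight is nearly a spline.

**Lemma 1.** Let $u\in\mathbf S$ and $0<a\le1$. Let $w$ be $a$-slow for each $\Delta_j$ with $u_j\ne0$. There are $v\in\mathbf S$ and a function $\bar u\ge0$ such that
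$$|u|\le C\bar u,\qquad|v-wu|\le Caw\bar u,\qquad\|v\|_I\le Cw(t)\bar u(t)\quad(t\in I\in\Delta),$$
and, both for $\Phi=\phi$ and for $\Phi(y)=y^2$,
$$\int w\,\Phi(\bar u)\le C\int w\,\Phi(|u|). \tag{9}$$
The constants do not depend on $a$ or on the knots.

*Proof.* Write $u_j=\sum_k\theta_{jk}B_{jk}$ and choose $t_{jk}\in\Omega_{jk}$. Put
$$v_j=\sum_kw(t_{jk})\theta_{jk}B_{jk},\qquad\bar u(t)=\max\{|\theta_{jk}|:t\in\Omega_{jk}\}.$$
If $t\in\Omega_{jk}$ and $u_j\ne0$, then $|w(t_{jk})-w(t)|\le2aw(t)$. The three pointwise bounds follow, because the B-splines form a partition of unity and each $\Omega_{jk}$ is a union of cells of $\Delta$.

By (7), Jensen's inequality and slowness,
$$\Phi(\theta_{jk})\int_{\Omega_{jk}}w\le C\int_{\Omega_{jk}}w\,\Phi(u_j).$$
Sum over $j,k$. Since $\Phi(\bar u)\le\sum_{j,k}\Phi(\theta_{jk})1_{\Omega_{jk}}$ and the supports have bounded overlap, (9) follows. ∎

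We will use the weights
$$w(t)=\exp\Big(-\frac{a|t-t_0|_\infty}{(m+1)h}\Big). \tag{10}$$
Such a weight is $a$-slow for every grid with sides at most $h$. It is at least $\exp(-1)$ on the cell containing $t_0$, and $\int w\le C_ah^d$.

### The empirical process

Let $U=F(Y\mid T,X)$. It is uniform and independent of $(T,X)$. By (A2), $Y\le X^\top\beta_\tau(T)$ if and only if $U\le\tau$.

Write $P$ and $P_n$ for the law and the empirical law of $(T,X,Y,U)$. Data-dependent functions are held fixed under $P$.

For a box $I$, let $\mathcal A_I$ consist of the sets
$$\{T\in I,\ X^\top V(T)>\lambda\}\cap A_1\cap A_2,\qquad V\in\mathcal P,\ \lambda\in\mathbb R.$$
Here $A_1$ is the whole space, a set $\{Y\le X^\top Q(T)\}$ with $Q\in\mathcal P$, or its complement. Likewise $A_2$ is the whole space, a set $\{U\le\tau\}$ with $\tau\in(0,1)$, or its complement.

These sets are Boolean combinations of a box and three positivity sets from finite-dimensional function spaces. Therefore $\mathcal A=\bigcup_I\mathcal A_I$ has VC dimension bounded in terms of $d,p,m$ [19, §2.6]. We use two standard consequences.

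First, the relative deviation inequalities of Vapnik and Chervonenkis [2, Theorem 5.1] give, with probability at least $1-n^{-2}$,
$$|(P_n-P)A|\le C\Big(\sqrt{P(A)\log n/n}+\log n/n\Big)\quad\text{for all }A\in\mathcal A. \tag{11}$$

Second, let $n_I=\#\{i:T_i\in I\}$ for a fixed box $I$. Symmetrization and chaining [19, Theorem 2.14.1] give, for $q\ge2$,
$$E\sup_{A\in\mathcal A_I}|(P_n-P)A|^q\le C_qn^{-q}E\,n_I^{q/2}. \tag{12}$$

Almost surely, no $Q\in\mathcal P$ satisfies $Y_i=X_i^\top Q(T_i)$ for more than $N$ indices. Indeed, given the covariates, any $N+1$ responses are independent and atomless, so they lie in a prescribed proper subspace with probability zero. Let $\mathcal E_n$ be the event that this property and (11) hold, and that all $|X_i|\le c_0$.

Define
$$\eta_I=\frac1{|I|}\Big(4c_0\sup_{A\in\mathcal A_I}|(P_n-P)A|+\frac{c_0N}n\Big).$$
On $\mathcal E_n$, for all boxes with $|I|\ge\log n/n$, (11) gives
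$$\eta_I\le C\sqrt{\frac{\log n}{n|I|}},\qquad n_I\le Cn|I|. \tag{13}$$
For each fixed such box, (12) and the binomial moment bound $En_I^{q/2}\le C_q(n|I|)^{q/2}$ give
$$(E\eta_I^q)^{1/q}\le C_q(n|I|)^{-1/2}. \tag{14}$$

**Lemma 2.** On $\mathcal E_n$, for every knot system, every $\tau\in\mathcal T$, every minimizer and every $v\in\mathbf S$,
$$\Big|P\big[X^\top v(T)\,G_\tau\big(X^\top(\hat\beta_\tau-\beta_\tau)(T)\mid T,X\big)\big]\Big|\le\sum_{I\in\Delta}|I|\,\eta_I\|v\|_I.$$

*Proof.* The subgradient condition gives numbers $\omega_i\in[0,1]$ with $\sum_i(\omega_i-\tau)X_i^\top v(T_i)=0$. Here $\omega_i=1\{Y_i\le X_i^\top\hat\beta_\tau(T_i)\}$ unless the $i$th residual is zero. Each cell has at most $N$ zero residuals. So, with $z=X^\top v(T)$,
$$\big|P_n\big[z\,(1\{Y\le X^\top\hat\beta_\tau(T)\}-\tau)\big]\big|\le\frac{c_0N}n\sum_I\|v\|_I. \tag{15}$$

On a cell $I$, both $v$ and $\hat\beta_\tau$ agree with elements of $\mathcal P$, and
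$$z\,1\{T\in I\}=\int_0^{c_0\|v\|_I}\big(1\{T\in I,z>\lambda\}-1\{T\in I,-z>\lambda\}\big)\,d\lambda. \tag{16}$$
Replacing $P_n$ by $P$ in (15) therefore costs at most $4c_0\|v\|_I\sup_{\mathcal A_I}|P_n-P|$ on each cell. Conditioning on $(T,X)$ finishes the proof. ∎

## 4. Proof of Theorem 1

Work on $\mathcal E_n$ and drop $\tau$. Put
$$u=\hat\beta-s,\qquad\zeta=s-\beta,\qquad e=u+\zeta,\qquad y=X^\top e(T),\qquad G=G(y\mid T,X).$$
Let $\eta(t)=\eta_I$ for $t\in I\in\Delta$. We may assume that $u\neq0$, so that $w$ is bounded, and that $\int w\,\phi(|\zeta|)<\infty$.

Suppose that $w$ is $a$-slow for the relevant grids and that $\eta\le a$. We choose $a\in(0,1]$ below; until then, no constant depends on it. Take $v,\bar u$ from Lemma 1.

**Lower bound.** We have $v=we-w\zeta+(v-wu)$. By (A2) and Lemma 1, with all functions evaluated at $T$,
$$X^\top v\,G\ge w\big\{c_0^{-1}\phi(y)-c_0|\zeta||G|-Ca\bar u|G|\big\}.$$
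Apply (4) to $|\zeta||G|$ with parameter $a$, and to $\bar u|G|$ with parameter $1$. This gives
$$X^\top v\,G\ge w\big\{(c_0^{-1}-Ca)\phi(y)-Ca^{-1}\phi(|\zeta|)-Ca\,\phi(\bar u)\big\}.$$
By (A1),
$$P[\phi(y)\mid T]\ge\frac{P[y^2\mid T]}{1+c_0|e|}\ge c_0^{-2}\phi(|e|)\ge c_0^{-2}\big\{\tfrac12\phi(|u|)-\phi(|\zeta|)\big\}.$$
Hence, for all sufficiently small $a$,
$$P[X^\top v\,G]\ge c\int w\,\phi(|u|)-Ca\int w\,\phi(\bar u)-\frac Ca\int w\,\phi(|\zeta|).$$

**Upper bound.** By Lemmas 1 and 2 and by (5),
$$P[X^\top v\,G]\le C\int w\eta\bar u\le Ca\int w\,\phi(\bar u)+\frac Ca\int w\eta^2.$$

**Conclusion.** Combining the two bounds with (9) gives
$$(c-Ca)\int w\,\phi(|u|)\le\frac Ca\int w\{\phi(|\zeta|)+\eta^2\}.$$
Fix $a=\alpha$ small enough that the lower bound applies and $c-C\alpha\ge c/2$. By (13), we can then choose $C_*$ so that $\eta\le\alpha$ for every admissible system. We obtain
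$$\int w\,\phi(|\hat\beta-s|)\le C\int w\{\phi(|\beta-s|)+\eta^2\}. \tag{17}$$
Together with (13), this proves (1).

For (2), take $w=\kappa^{\operatorname{dist}(I,J)}$ on each cell $J$. This weight is $\alpha$-slow, equals $1$ on $I$, and satisfies $\sum_J\kappa^{\operatorname{dist}(I,J)}\le C$. Restrict the left side of (1) to $I$ and use (6). ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** Let $s_\tau$ be the approximation (8) of $\beta_\tau$, and put
$$\Gamma_I^2=\sum_J\kappa^{\operatorname{dist}(I,J)}\eta_J^2.$$
Use (17) with the weight from the proof of (2). All cell volumes are comparable, so on $\mathcal E_n$,
$$\phi(\|\hat\beta_\tau-s_\tau\|_I)\le C(h^{2r}+\Gamma_I^2).$$
The right side is bounded by a constant, and $\phi(x)\le b$ implies $|x|\le b+\sqrt b$. Thus $\|\hat\beta_\tau-s_\tau\|_I\le C(h^r+\Gamma_I)$. The inverse inequality and (8) now give
$$\|M_\nu\|_I\le Ch^{-|\nu|}(h^r+\Gamma_I).$$

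Part (a) follows from (13). By (14) and Minkowski's inequality in $L_{q/2}$, we have $(E\Gamma_I^q)^{2/q}\le C_qK/n$. This proves the moment bound in (b), and hence the pointwise rate.

On $\mathcal E_n$, both $\int M_\nu^q$ and $n^{-1}\sum_iM_\nu(T_i)^q$ are at most $C\sum_I|I|\,\|M_\nu\|_I^q$, by (13). Markov's inequality gives the remaining rates.

**Part (c).** Choose $K$ distinct B-splines and set $b^k=(\gamma B_k,0,\dots,0)$ for $k=1,\dots,K$. Set $b^0=0$. Let $\mathbb P_k$ be the law of the sample when $Y=X^\top b^k(T)+N(0,1)$. For $\gamma=c\sqrt{K\log K/n}$ with $c$ small,
$$\mathrm{KL}(\mathbb P_k\|\mathbb P_0)\le Cn\gamma^2/K\le\tfrac14\log K.$$

Let $H_k$ be the event that the B-spline coefficient vector of every minimizer is at $\ell_\infty$ distance less than $\gamma/2$ from that of $b^k$. These events are disjoint. Adding $X_i^\top b^k(T_i)$ to each response translates the set of minimizers by $b^k$, so $\mathbb P_k(H_k)=\mathbb P_0(H_0)$. Fano's inequality gives
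$$\mathbb P_0(H_0)=\frac1K\sum_{k=1}^K\mathbb P_k(H_k)\le\frac{\frac14\log K+\log2}{\log K}\le\frac12.$$
Outside $H_0$, some minimizer has a coefficient of size at least $\gamma/2$. By (7), its supremum norm is at least $c\gamma$. ∎

## 6. Proof of Theorem 3

**Lemma 3.** Assume (A3). On $\mathcal E_n$, take any knot system and put $\epsilon_0^2=\log n/(n\min_{I\in\Delta}|I|)$. Suppose that $e=\hat\beta_\tau-\beta_\tau$ satisfies $\|e\|_\infty\le\delta_0$, where $\delta_0\ge\epsilon_0$. Then
$$|\langle v,e\rangle_\tau-Z_\tau(v)|\le C\big(\epsilon_0\sqrt{\delta_0}+\delta_0^2\big)\int|v|\qquad\text{for all }v\in\mathbf S.$$

*Proof.* Put $z=X^\top v(T)$ and $\chi=1\{Y\le X^\top\hat\beta_\tau(T)\}-1\{U\le\tau\}$. By (15) and (6),
$$|P_n[z\chi]-Z_\tau(v)|\le C\epsilon_0^2\int|v|.$$
By (A3),
$$|P[z\chi]-\langle v,e\rangle_\tau|\le C\delta_0^2\int|v|.$$

On a cell $I$, the function $\chi$ is the difference of the indicators of two sets of the form $\{T\in I\}\cap A_1\cap A_2$. By (A2), each has probability at most $C\delta_0|I|$. So (16), (11) and (6) give
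$$|(P_n-P)[z\chi]|\le C\sum_I\|v\|_I\Big(\sqrt{\frac{\delta_0|I|\log n}n}+\frac{\log n}n\Big)\le C\big(\epsilon_0\sqrt{\delta_0}+\epsilon_0^2\big)\int|v|.$$
Add the three bounds. ∎

The next lemma is the classical linear stability estimate. We include its short proof.

**Lemma 4.** Let $W$ be a measurable symmetric matrix function with eigenvalues in $[c,C]$. Let $u$ be a vector spline on one quasi-uniform grid. If $|\int v^\top Wu|\le b\int|v|$ for all vector splines $v$ on that grid, then $\|u\|_\infty\le Cb$.

*Proof.* Take the weight (10), and take $v,\bar u$ from Lemma 1. Then
$$c\int w|u|^2\le\int v^\top Wu+Ca\int w\bar u^2\le Cb\int w\bar u+Ca\int w\bar u^2\le\frac{Cb^2}a\int w+Ca\int w|u|^2.$$
For a small fixed $a$, this gives $\int w|u|^2\le Cb^2h^d$. Apply (6) on the cell containing the arbitrary point $t_0$. ∎

**The representation.** By Theorem 2(a), Lemma 3 applies with $\epsilon_0\asymp\epsilon$ and $\delta_0=C\delta$. The spline $R=\hat\beta_\tau-\Pi_\tau\beta_\tau-\xi_\tau$ satisfies $\langle v,R\rangle_\tau=\langle v,e\rangle_\tau-Z_\tau(v)$. Lemma 4 gives the remainder bound.

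Similarly, $\langle v,\Pi_\tau\beta_\tau-s_\tau\rangle_\tau=\langle v,\beta_\tau-s_\tau\rangle_\tau$. Lemma 4 and (8) give the bias bound.

**Normality.** Fix $\tau,j,t$. Let $g\in\mathbf S$ satisfy $\langle g,v\rangle_\tau=v_j(t)$ for all $v\in\mathbf S$. Then $\xi_{\tau j}(t)=Z_\tau(g)$ is a sum of i.i.d. centred variables, with total variance $\sigma^2\asymp\|g\|_2^2/n$.

Some B-spline has $B_k(t)\ge(m+1)^{-d}$, and $\|B_k\|_2^2\le C/K$. Testing $g$ against it in coordinate $j$ gives $\|g\|_2^2\ge cK$. Hence $\sigma\ge c\sqrt{K/n}$.

By (6), $\|g\|_\infty\le C\sqrt K\|g\|_2$. Each summand of $Z_\tau(g)$ is therefore at most $C\sqrt{K/n}\,\sigma=o(\sigma)$ in absolute value, and Lindeberg's theorem applies. Under the stated conditions, the bias and the remainder are both $o(\sqrt{K/n})$. ∎

## 7. Proof of Theorem 4

Drop $\tau$ and write $e=\hat\beta-\beta$. The spaces are nested, $S(\Delta_1)\subset\dots\subset S(\Delta_p)$, and $\delta_1\le\dots\le\delta_p$. For large $n$ the system is admissible. By (8), choose $s_j\in S(\Delta_j)$ with $\|s_j-\beta_j\|_\infty\le C\delta_j$. Work on $\mathcal E_n$.

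**Step 1: the slowest rate.** We show by induction on $j$ that $\|e_j\|_\infty\le C\delta_p$. Apply (1) with the comparison spline
$$(\hat\beta_1,\dots,\hat\beta_{j-1},s_j,\dots,s_p)$$
and the weight (10) with $a=\alpha$ and $h=h_j$. This weight is slow for $\Delta_j,\dots,\Delta_p$, which is all that Theorem 1 requires. The induction hypothesis gives
$$\int w\,\phi(\hat\beta_j-s_j)\le C\delta_p^2\int w\le C\delta_p^2h_j^d.$$
Applying (6) on the $\Delta_j$-cell containing $t_0$ completes the induction.

Lemma 3 now yields
$$|\langle v,e\rangle-Z(v)|\le C\delta_p^{3/2}\int|v|\qquad(v\in\mathbf S). \tag{18}$$

**Step 2: test functions that nearly cancel the rougher coefficients.** Factor $W=L^\top DL$, with $L$ unit lower triangular and $D=\operatorname{diag}(D_1,\dots,D_p)$. This is the Cholesky factorization with the coordinates reversed. The factors are smooth functions of a positive definite matrix. So $L$ is bounded and Lipschitz, and $c\le D_j\le C$.

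Fix a B-spline $B_{jk}$ of $\Delta_j$. We construct a nonrandom $v=v^{jk}\in\mathbf S$. Set $v_i=0$ for $i<j$, and $v_j=B_{jk}$. For $l=j+1,\dots,p$ in turn, use nesting to write $v_i=\sum_{k'}b_{ik'}B_{lk'}$ for $i<l$, and put
$$v_l=-\sum_{i<l}\sum_{k'}L_{li}(t_{lk'})\,b_{ik'}B_{lk'},\qquad t_{lk'}\in\Omega_{lk'}.$$

By (7), $|b_{ik'}|\le C\|v_i\|_\infty$, and $b_{ik'}=0$ unless $\Omega_{lk'}$ meets the support of $v_i$. Inductively, $|v|\le C$ and $v$ vanishes outside a cube of side $Ch_j$.

By construction, $(Lv)_i=0$ for $i<j$ and $(Lv)_j=B_{jk}$. For $l>j$,
$$|(Lv)_l(t)|=\Big|\sum_{i<l}\sum_{k'}\{L_{li}(t)-L_{li}(t_{lk'})\}b_{ik'}B_{lk'}(t)\Big|\le Ch_l. \tag{19}$$

Each $Z(v^{jk})$ is an average of i.i.d. centred variables, bounded by $C$ and with variance at most $Ch_j^d$. There are at most $Cn$ pairs $(j,k)$. By Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$,
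$$|Z(v^{jk})|\le C\sqrt{h_j^d\log n/n}\le Ch_j^d\delta_j\quad\text{for all }j,k. \tag{20}$$
We work on this event as well.

**Step 3: individual rates.** Put $\mu_0=0$, $\mu_l=\max_{i\le l}\|e_i\|_\infty$ and $\Lambda=\sum_lh_l\mu_l$. Since $L$ is unit lower triangular,
$$|(Le)_l|\le C\mu_l,\qquad|(Le)_j-(\hat\beta_j-s_j)|\le C(\delta_j+\mu_{j-1}).$$
For $v=v^{jk}$,
$$\langle v,e\rangle=\int B_{jk}D_j(Le)_j+\sum_{l>j}\int(Lv)_lD_l(Le)_l.$$
Combining this identity with (18)–(20) gives
$$\Big|\int B_{jk}D_j(\hat\beta_j-s_j)\Big|\le Ch_j^d\big(\delta_j+\mu_{j-1}+\delta_p^{3/2}+\Lambda\big).$$

By (7), every $g\in S(\Delta_j)$ satisfies $h_j^d\sum_k|\theta_k(g)|\le C\int|g|$. The scalar case of Lemma 4, with weight $D_j$, therefore gives
$$\mu_j\le C(\delta_j+\mu_{j-1}+\delta_p^{3/2}+\Lambda).$$
Since the $\delta_j$ are nondecreasing, induction gives $\mu_j\le C(\delta_j+\delta_p^{3/2}+\Lambda)$.

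Multiply by $h_j$ and sum over $j$ to get
$$\Lambda\le C\max_lh_l\delta_l+C\delta_p^{3/2}+Ch_1\Lambda.$$
Since $h_1\to0$, the last term can be absorbed for large $n$. This proves (3).

Finally, $r_p\ge d$ gives $\delta_p^{3/2}\le(\log n/n)^{1/2}$. Likewise $d\le2$ gives
$$h_l\delta_l\le(\log n/n)^{(r_l+1)/(2r_l+d)}\le(\log n/n)^{1/2}.$$
Both bounds are at most $\delta_j$. ∎
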